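\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rem}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}

\title[Propagation of regularity with $L^2$ data]{Propagation of regularity for the dispersive generalized Benjamin-Ono-Zakharov-Kuznetsov equation with $L^2$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the dispersive generalized Benjamin-Ono-Zakharov-Kuznetsov equation, smoothness in $x$ on a half-plane $\{x>x_0\}$ is known to travel to the left with infinite speed. This was proved for data in $H^r(\R^2)$, $r>(17-2\alpha)/12$, during the local existence time. We remove both restrictions: the datum need only be square integrable, and the conclusion holds for all time for every vanishing viscosity solution. We also describe the behavior in both variables. For solutions in $H^r$, the $H^s$ regularity on such a half-plane is propagated uniformly in time if $s\le r+2$, and in general not if $s>r+2$. On every other half-plane propagation fails.
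\end{abstract}

\maketitle

\section{Introduction}

We consider real solutions of the initial value problem (IVP) for the \emph{dispersive generalized Benjamin-Ono-Zakharov-Kuznetsov} equation
\begin{equation}\label{BOZK}
\left\{\begin{aligned}
&\partial_tu-D_x^{\alpha+1}u_x+u_{xyy}+uu_x=0,\qquad (x,y)\in\R^2,\ t>0,\quad 0\le\alpha<1,\\
&u(x,y,0)=u_0(x,y),
\end{aligned}\right.
\end{equation}
where $D_x^s$ is the Fourier multiplier with symbol $|\xi|^s$. This family joins the Benjamin-Ono-Zakharov-Kuznetsov (BOZK) equation, $\alpha=0$, to the Zakharov-Kuznetsov (ZK) equation, $\alpha=1$. Smooth solutions conserve the mass and the energy,
\[
\int u^2\,dxdy,\qquad \frac12\int\Big(|D_x^{\frac{\alpha+1}2}u|^2+u_y^2-\frac13u^3\Big)dxdy.
\]

Ribaud and Vento \cite{RV} proved local well-posedness in the Sobolev space with weight $(1+|\xi|^{\alpha+1}+\eta^2)^{s}$ for $s>\frac2{\alpha+1}-\frac34$, and global well-posedness in the energy space for $\alpha>3/5$. For $\alpha\le3/5$ we know of no global regularity result for large data. Nascimento \cite{N1} treated the BOZK equation in $H^s$, $s>5/4$. His recent preprint \cite{N2} reaches $s>19/16$ for the version with dispersion relation $\xi(\eta^2-|\xi|)$; ours is $\xi(\eta^2+|\xi|)$ when $\alpha=0$.

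The propagation of regularity principle was found by Isaza, Linares and Ponce \cite{ILP} for the generalized KdV equation. It was extended to fractional derivatives in \cite{KLPV}. For the ZK and BOZK equations see \cite{Me} and \cite{N1}. The result closest to ours is due to Freire, Mendez and Ria\~no \cite{FMR}, who work with the following solutions.

\begin{theoremA}[\cite{FMR}]
Let $r>s_\alpha:=(17-2\alpha)/12$ and $u_0\in H^r(\R^2)$. There are $T=T(\|u_0\|_{H^r})>0$ and a unique solution of \eqref{BOZK} in
$C([0,T];H^r)\cap L^1([0,T];W^{1,\infty})$.
\end{theoremA}

Their main theorem states that these solutions satisfy \eqref{concl} below whenever \eqref{hyp} holds with $s>s_\alpha$. They leave open the behavior in both variables. Our first aim is to dispense with the hypothesis $u_0\in H^{s_\alpha+}$ and with the restriction on $T$. Our second aim is to answer their question.

We first specify the solutions. Let $u_{0,n}=\varrho_n*u_0$, where $\varrho_n$ is a standard mollifier supported in the disc of radius $1/n$. For $\nu>0$ the equation
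\begin{equation}\label{visc}
\partial_tu-D_x^{\alpha+1}u_x+u_{xyy}+uu_x=\nu\Delta u
\end{equation}
has a global smooth solution with datum $u_{0,n}$. We call $u$ a \emph{vanishing viscosity solution} on $[0,T]$ if, along some sequence of indices $n\to\infty$ and viscosities $\nu_n\to0^+$, these solutions $u^n$ satisfy $u^n(t)\rightharpoonup u(t)$ in $L^2$ for every $t\in[0,T]$.

\begin{theorem}\label{exist}
Let $u_0\in L^2(\R^2)$. There is $u\in L^\infty([0,\infty);L^2)$ which is a vanishing viscosity solution on every $[0,T]$. Every vanishing viscosity solution solves \eqref{BOZK} in the sense of distributions. If \eqref{BOZK} has smooth solutions on $[0,T]$ with data $u_{0,n}$, and they converge in $C([0,T];L^2)$, then their limit is a vanishing viscosity solution.
\end{theorem}

The proof of Theorem A in \cite{FMR} shows that the solutions with data $u_{0,n}$ are smooth on $[0,T]$, are bounded in the class of that theorem, and converge to $u$. So the solutions of Theorem A are included. Our main result is the following, where $J_x^s=(1-\partial_x^2)^{s/2}$.

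\begin{theorem}\label{main}
Let $0\le\alpha<1$ and $u_0\in L^2(\R^2)$. Suppose that for some $x_0\in\R$ and some $s>\sigma_\alpha:=(8-\alpha)/6$,
\begin{equation}\label{hyp}
\int_{-\infty}^\infty\int_{x_0}^\infty(J_x^su_0)^2\,dxdy<\infty.
\end{equation}
Let $T>0$ be arbitrary, and let $u$ be any vanishing viscosity solution on $[0,T]$. Then for all $v\ge0$, $\tau>\epsilon>0$ and $r\in[0,s]$,
\begin{equation}\label{concl}
\begin{split}
&\sup_{0\le t\le T}\int_{-\infty}^\infty\int_{x_0+\epsilon-vt}^\infty(J_x^ru)^2\,dxdy\\
&\quad+\int_0^T\int_{-\infty}^\infty\int_{x_0+\epsilon-vt}^{x_0+\tau-vt}\Big((D_x^{\frac{\alpha+1}2}J_x^su)^2+(\partial_yJ_x^su)^2\Big)dxdydt<\infty.
\end{split}
\end{equation}
\end{theorem}

No derivative of $u_0$ is assumed on $\{x<x_0\}$, and no $y$-derivative is assumed anywhere. The range of $s$ is also wider than in \cite{FMR}, since $\sigma_\alpha=s_\alpha-\frac1{12}$. The second assertion of \cite[Theorem 1.2]{FMR} corresponds to replacing $s$ by $s+\frac{1-\alpha}2$.

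As an example, let $u_0\in L^2$ vanish for large $x$. Then $u(t)$ is smooth in $x$ for every $t>0$. Likewise, for smooth data, regularity in $x$ can only be lost at $x=-\infty$, even for the BOZK equation.

We next consider both variables, with $J^s=(1-\Delta)^{s/2}$ and $J_y^s=(1-\partial_y^2)^{s/2}$. Exactly two additional derivatives can be propagated.

\begin{theorem}\label{both}
Let $r>s_\alpha$, $u_0\in H^r(\R^2)$, and let $u$ be the solution of Theorem A. Suppose that $J^su_0\in L^2((x_0,\infty)\times\R)$ with $r<s\le r+2$. Then for all $v\ge0$ and $\tau>\epsilon>0$,
\[
\begin{split}
&\sup_{0\le t\le T}\int_{-\infty}^\infty\int_{x_0+\epsilon-vt}^\infty(J^su)^2\,dxdy\\
&\quad+\int_0^T\int_{-\infty}^\infty\int_{x_0+\epsilon-vt}^{x_0+\tau-vt}\Big((J^{s+\frac{\alpha+1}2}u)^2+(\partial_yJ^su)^2\Big)dxdydt<\infty.
\end{split}
\]
\end{theorem}

\begin{theorem}\label{sharp}
Let $r>s_\alpha$, and let $u$ denote the solution of Theorem A.
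\begin{itemize}
\item[(i)] There is $u_0\in H^r$, vanishing for $x>-1$, such that for all $s>r+2$, $T'\in(0,T]$ and $0<c<d$,
\[
\sup_{0\le t\le T'}\|J_y^su(t)\|_{L^2((c,d)\times\R)}=\infty.
\]
\item[(ii)] Let $\Pi$ be an open half-plane which is not of the form $\{x>x_0\}$. There are $u_0\in H^r$, with compact support disjoint from $\overline\Pi$, and $\beta\in C_c^\infty(\Pi)$ such that for all $s>r$ and $T'\in(0,T]$,
\[
\sup_{0\le t\le T'}\|J_x^s(\beta u(t))\|_{L^2}=\infty.
\]
\end{itemize}
\end{theorem}

Both statements contrast with the ZK equation \cite{Me}. The number $2$ has a simple origin. A wave of transverse frequency $\eta$ crosses a unit strip in time $\eta^{-2}$, and during that time the non-local operator transfers a fraction $\eta^{-2}$ of it to the right.

The proof of Theorem \ref{main} has three parts.
\begin{enumerate}
\item We write $u=U+W$, where $U$ is a small solution that is regular in $x$. We show that $W$ has finite energy on right half-planes for all time.
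\item This bound implies that $u_x$, truncated at frequency $N$, is small in $L^1_tL^\infty_{xy}$ on time intervals of length $1/N$. A wave of frequency $N$ crosses a bounded strip within such a time. So on bounded strips Kato's smoothing effect replaces the global bound for $\|\nabla u\|_{L^1_TL^\infty}$ used in \cite{FMR}.
\item Near $x=+\infty$ the function $W$ is small, and a continuity argument gives a Lipschitz bound there.
\end{enumerate}

Several ingredients are borrowed. Weighted estimates for weak solutions go back to Kato \cite{Ka}. Ginibre and Velo \cite{GV} developed them for non-local dispersion, together with the commutator expansions. For ZK, see Faminskii \cite{Fa}, where interior regularity is derived from decay of the datum. The splitting is in the spirit of Bourgain \cite{Bo}, and a related correction of the energy appears in \cite{OP}. The short-time use of Strichartz estimates is due to Koch and Tzvetkov \cite{KT} and to Kenig and Koenig \cite{KK}. The dispersive estimate is that of \cite{RV}.

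\begin{remark}
We do not prove that vanishing viscosity solutions are unique. Our bound for \eqref{concl} depends on $u_0$ itself and not only on its norms. We do not claim that $\sigma_\alpha$ is optimal; for smaller $s$ we have only the conditional statement in Remark \ref{lower}.
\end{remark}

Sections \ref{secnot} and \ref{secpre} contain the notation and the linear tools. Section \ref{seckato} deals with Kato's smoothing effect and the local energy. Theorem \ref{main} is proved in Section \ref{secmain}, and Theorems \ref{both} and \ref{sharp} in Section \ref{secboth}. The appendix contains the proofs of Theorem \ref{exist} and of a lemma on small solutions.

\section{Notation}\label{secnot}

We set $a=\alpha+1\in[1,2)$, $D=D_x$ and $L=D^a-\partial_y^2$, so that \eqref{BOZK} reads $u_t=\partial_x(Lu-u^2/2)$. The norm and inner product of $L^2(\R^2)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\langle x\rangle=(1+x^2)^{1/2}$. The space $H^{s,0}$ has norm $\|J_x^sf\|$. The energy space $\E$ has norm
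\[
\|f\|_\E^2=\|f\|^2+\|D^{a/2}f\|^2+\|f_y\|^2.
\]
For $\Omega\subset\R$ we write $L^p(\Omega)$ for $L^p(\Omega\times\R_y)$. The symbols $L^q_I$ and $L^q_T$ refer to $t\in I$ and $t\in[0,T]$. A \emph{smooth} solution is one in $C([0,T];H^\infty)$.

The letters $M,N$ denote dyadic numbers $1,2,4,\dots$. The projection $P_{\le N}$ acts in $x$, with a smooth even symbol that equals $1$ for $|\xi|\le N$ and $0$ for $|\xi|\ge2N$. We put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and $f_N=P_Nf$. We write $N^{-\infty}$ for a quantity that is $O(N^{-p})$ for every $p$.

Constants may depend on $\alpha,s,v,T$, on the weights, and on the stated bounds for the data. They never depend on $\nu\in[0,1]$ or on the frequencies.

\section{Preliminaries}\label{secpre}

\subsection{Weighted functions}
Let $\chi_*(x)=(1+e^{1/x-1/(1-x)})^{-1}$ on $(0,1)$, extended by $0$ to the left and by $1$ to the right. The \emph{step on $(c,d)$} is $\chi(x)=\chi_*(\frac{x-c}{d-c})$. Given a step $\chi$, we always write
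\[
\phi=\chi^{1/2},\qquad\rho=(\chi')^{1/2}.
\]
Both functions are smooth. A subscript $h$ denotes translation, as in $\chi_h=\chi(\cdot-h)$. A \emph{cutoff} is a smooth function of $x$ that is supported in $(0,\infty)$ and constant for large $x$.

We also use the weight $w=\langle x\rangle^{-3/4}$, whose square is integrable. Plancherel's theorem in $h$ gives $\|f\|_\E^2\sim\int\|\rho_hf\|_\E^2\,dh$, and hence
\begin{equation}\label{patch}
\|w^{\pm1}f\|_\E^2\lesssim\int w(h)^{\pm2}\|\rho_hf\|_\E^2\,dh.
\end{equation}

The kernels of $J_x^s$ and $J^s$ are smooth and decay exponentially away from the origin. Therefore, if $f\in L^2$ and $J_x^sf\in L^2(x>x_0)$, then $\theta f\in H^{s,0}$ for every step $\theta$ supported in $(x_0,\infty)$. The same holds with $J^s$ and $H^s$; compare \cite[Section 3.3]{FMR}.

\subsection{Product estimates}
The integral $\int(\Lambda+|\xi|^a+\eta^2)^{-2}d\xi d\eta$ tends to $0$ as $\Lambda\to\infty$. So the Hausdorff-Young and H\"older inequalities give, for every $\delta>0$,
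\begin{equation}\label{emb}
\|f\|_{L^4}^2\le\delta\|f\|_\E^2+C_\delta\|f\|^2,\qquad
\|f\|_{L^\infty}^2\le\delta\|Lf\|^2+C_\delta\|f\|^2.
\end{equation}
Sobolev's inequality in $y$ and Bernstein's inequality in $x$ give
\begin{equation}\label{sob}
\|f\|_{L^\infty_yL^2_x}+\|f\|_{L^2_xL^\infty_y}+N^{-1/2}\|P_{\le N}f\|_{L^\infty}\lesssim\|f\|^{1/2}\|f_y\|^{1/2}.
\end{equation}
Applying this to each $f_N$, we see that $H^{s,0}\cap\E\subset L^\infty$ for $s>1$.

When a frequency $N\ge8$ is fixed, we write $f^\flat=P_{\le N/8}f$ and $f^\sharp=f-f^\flat$. Since $P_N(f^\flat g^\flat)=0$,
\begin{equation}\label{square}
P_N(f^2)=P_N\big(f^\sharp(f+f^\flat)\big),\qquad\|P_N(f^2)\|\lesssim N^{-s}\|f\|_{L^\infty}\|J_x^sf\|\quad(s>0).
\end{equation}

\begin{lemma}\label{prod}
We have $\|P_N(fg)\|\lesssim N^{\frac12-\frac a4}\|f\|_\E\|g\|$ and $\|P_N(fg)\|_\E\lesssim N^{\frac12-\frac a4}\|f\|_\E\|g\|_\E$.
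\end{lemma}

\begin{proof}
By \eqref{sob}, $\|f_M\|_{L^\infty_yL^2_x}\lesssim M^{-a/4}\|f\|_\E$. Hence
\[
\|P_{\le N}f\|_{L^\infty}\lesssim N^{\frac12-\frac a4}\|f\|_\E,\qquad\|f-P_{\le N}f\|_{L^\infty_yL^2_x}\lesssim N^{-\frac a4}\|f\|_\E.
\]
The first bound of the lemma follows, because $P_N:L^1_x\to L^2_x$ has norm $O(N^{1/2})$. The second follows from the first. For $\partial_y$ use Leibniz's rule, and for $D^{a/2}$ with $N\ge8$ use $P_N(fg)=P_N(fg^\sharp+f^\sharp g^\flat)$.
\end{proof}

\subsection{Commutator estimates}
We use the Kato-Ponce inequality \cite{KP} in one variable:
\begin{equation}\label{KP}
\|[J^s,f]g\|_{L^2(\R)}\lesssim\|f'\|_{L^\infty}\|J^{s-1}g\|_{L^2}+\|J^sf\|_{L^2}\|g\|_{L^\infty},\qquad s>0.
\end{equation}
An operator in $x$ has \emph{order} $k$ if it maps $H^p(\R)$ to $H^{p-k}(\R)$ for all $p$. We say that $\Rem$ is \emph{localized of order} $k$ if $w^{-1}\Rem w^{-1}$ has order $k$. The next lemma is a weighted form of the expansion in \cite{GV}.

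\begin{lemma}\label{comm}
Let $\chi$ be a step. Then
\[
[\partial_xD^a,\chi]=(a+1)\rho D^a\rho+\Rem,
\]
where $\Rem$ is localized of order $0$ and $|\langle\Rem f,f\rangle|\lesssim Q_\chi(f)\lesssim\|wf\|^2$, with
\[
Q_\chi(f)=\|\langle x\rangle^{-3}f\|^2+\iiint\frac{|\chi(x)-\chi(x')|}{\langle x-x'\rangle^3}|f(x,y)||f(x',y)|\,dxdx'dy.
\]
If $\Omega$ is a neighborhood of $\supp\chi'$, then
\begin{equation}\label{commN}
|\langle\Rem f_N,f_N\rangle|\lesssim\|f_N\|_{L^2(\Omega)}^2+N^{-\infty}\|f\|^2.
\end{equation}
Furthermore, $[D^a,\rho]$ is localized of order $a-1$, the operator $wD^aw^{-1}$ has order $a$, and $[[D^a,\phi],\phi]$ is bounded on $L^2$.
\end{lemma}

\begin{proof}
Write $D^a=m(D)+B$, where $m$ is a smooth symbol of order $a$ and $B=D^aP_1$. The operator $B$ is convolution with a smooth function $\kappa$ satisfying $|\kappa^{(j)}(x)|\lesssim\langle x\rangle^{-2-j}$.

Let $n(\xi)=\xi m(\xi)$. Modulo order $a-2$, both $[\partial_xm(D),\chi]$ and $\rho\,n'(D)\rho$ have the symbol $n'\chi'-\frac i2n''\chi''$. Also $n'=(a+1)|\xi|^a$ for $|\xi|\ge2$. Thus $\Rem_0=\Rem-[\partial_xB,\chi]$ is a pseudo-differential operator of order $a-2<0$. If $\beta\in C_c^\infty$ equals $1$ near $\supp\chi'$, then $\Rem_0-\beta\Rem_0\beta$ has a Schwartz kernel.

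The kernel of $[\partial_xB,\chi]$ is $\kappa'(x-x')(\chi(x')-\chi(x))$. It vanishes unless the segment joining $x$ and $x'$ meets $\supp\chi'$. So this kernel and all its derivatives are $O((\langle x\rangle+\langle x'\rangle)^{-3})$, and they remain square integrable after division by $w(x)w(x')$. This proves all the claims about $\Rem$.

The operator $[D^a,\rho]$ is treated in the same way. The kernel of $wBw^{-1}$ and its derivatives are $O(\langle x-x'\rangle^{-5/4})$, while $wm(D)w^{-1}$ is pseudo-differential of order $a$. Finally, the double commutator has kernel $c|x-x'|^{-1-a}(\phi(x)-\phi(x'))^2$, and Schur's test applies because $a<2$.
\end{proof}

\subsection{Strichartz estimates}
For $v\ge0$ and $0\le\nu\le1$ let
\[
\A=\partial_xL-v\partial_x+\nu\Delta,\qquad S(t)=e^{t\A},\qquad\gamma=\frac{2\alpha+1}{12}.
\]
Note that $\gamma\ge\frac1{12}$ and $\sigma_\alpha=\frac{17}{12}-\gamma$. Fix a dyadic $M_0\ge8$ with $M_0\ge2v$.

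\begin{lemma}\label{stri}
\begin{itemize}
\item[(i)] We have $\|S(t)f_M\|_{L^4_{t>0}L^\infty}\lesssim M^{1/4}\|f_M\|$. If $M\ge2$, then also $\|S(t)f_M\|_{L^{12/5}_{t>0}L^\infty}\lesssim M^{-\gamma}\|f_M\|$.
\item[(ii)] Let $K_M(t)$ be the convolution kernel of $S(t)P_M$. For $\delta>0$, $M\ge M_0$ and $0<t\le1$,
\[
\|K_M(t)\|_{L^2(x>\delta)}+\|\partial_xK_M(t)\|_{L^\infty(x>\delta)}\lesssim M^{-\infty}t^{-1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The drift is a translation and $e^{\nu t\Delta}$ is a contraction on $L^\infty$, so we may take $v=\nu=0$. Integrating first in $\eta$ gives $|K_M(t)|\lesssim(M/|t|)^{1/2}$. For $M\ge2$, Ribaud and Vento \cite[Section 3]{RV} proved that $|K_M(t)|\lesssim M^{-2\gamma}|t|^{-5/6}$. Both estimates follow by the $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality.

(ii) For fixed $\eta$, the phase $x\xi+t\xi(|\xi|^a+\eta^2-v)$ has $\xi$-derivative at least $x+t(|\xi|^a+\eta^2)$ when $|\xi|\ge M/2$. Its $j$-th derivative is $O(tM^{a+1-j})$ for $j\ge2$. The factor $e^{-\nu t\xi^2}$ is a symbol of order zero, uniformly in $\nu t$. Repeated integration by parts bounds the $\xi$-integral by $C_pM(1+Mx+Mt\eta^2)^{-p}$ for $x>0$, with one more factor $M$ for $\partial_xK_M$. Now take the $L^2$ or the $L^1$ norm in $\eta$.
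\end{proof}

\section{Kato's smoothing effect and the local energy}\label{seckato}

We work in the frame that moves with the half-planes. If $u$ solves \eqref{visc}, then $u(x-vt,y,t)$ solves
\begin{equation}\label{eq}
u_t=\A u-uu_x.
\end{equation}
Smooth solutions of \eqref{eq} satisfy
\begin{equation}\label{mass}
\|u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2dt'=\|u(0)\|^2.
\end{equation}
If $f$ is a smooth solution of $f_t=\A f+F$ and $\chi$ is a step, then
\[
\frac d{dt}\|\phi f\|^2=-\langle[\partial_xD^a,\chi]f,f\rangle-\|\rho f_y\|^2+\int(v\chi'+\nu\chi'')f^2-2\nu\|\phi\nabla f\|^2+2\langle\chi f,F\rangle.
\]
By Lemma \ref{comm},
\begin{equation}\label{basic}
\frac d{dt}\|\phi f\|^2+\|\rho f\|_\E^2\le2\langle\chi f,F\rangle+CQ_\chi(f).
\end{equation}
This also holds for $\chi_h$, with the same constant, if the weight $\langle x\rangle^{-3}$ in $Q_\chi$ is translated too. When $f=u_N$, we may replace $Q_\chi(f)$ by the right side of \eqref{commN}.

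\begin{prop}\label{kato}
Smooth solutions of \eqref{eq} satisfy $\sup_h\|w_hu\|_{L^2_T\E}\le C(\|u(0)\|)$.
\end{prop}

\begin{proof}
Take $f=u$ in \eqref{basic}. By \eqref{emb},
\[
2\langle\chi u,-uu_x\rangle=\tfrac23\int\chi'u^3\le\|u\|\|\rho u\|_{L^4}^2\le\tfrac12\|\rho u\|_\E^2+C.
\]
So $\|\rho_hu\|_{L^2_T\E}\le C$ uniformly in $h$. Now use \eqref{patch}.
\end{proof}

From now on $s>\sigma_\alpha$. The following lemma is proved in the appendix.

\begin{lemma}\label{small}
There is $\delta_0=\delta_0(\alpha,s,T)>0$ such that every smooth solution $U$ of \eqref{eq} with $\|J_x^sU(0)\|\le\delta_0$ satisfies
\[
\|J_x^sU\|_{L^\infty_TL^2}+\|U\|_{L^4_TL^\infty}+\|U_x\|_{L^1_TL^\infty}+\|wJ_x^sU\|_{L^2_T\E}\le C.
\]
\end{lemma}

Let $u_0$ satisfy \eqref{hyp}, and translate so that $x_0=-\epsilon/2$. Let $\theta_0$ be the step on $(3x_0/4,x_0/2)$. Since $\theta_0u_0\in H^{s,0}$, there is $g_0\in C_c^\infty(\R^2)$ such that $U_0=\theta_0u_0-g_0$ satisfies $\|J_x^sU_0\|\le\delta_0$. On $\{x>x_0/2\}$ we have $u_0-U_0=g_0$.

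Consider the solutions of \eqref{eq} with data $\varrho_n*u_0$ and $\varrho_n*U_0$. For all large $n$ and all $\nu\in(0,1]$, they satisfy the following hypothesis with a fixed constant $C_0$ and a fixed integer $m\ge s$.

\smallskip
\noindent\textbf{(H)} \emph{The functions $u$ and $U$ are smooth solutions of \eqref{eq} on $[0,T]$, with $\|u(0)\|\le C_0$ and $\|J_x^sU(0)\|\le\delta_0$. The difference $W=u-U$ satisfies $W(0)=0$ for $x>C_0$, and $\|W(0)\|_{H^m(x>0)}\le C_0$.}
\smallskip

Hypothesis (H) is preserved, with the same $C_0$, when $u,U$ are replaced by $u(x+X,y,t)$, $U(x+X,y,t)$ with $X\ge0$. All estimates derived from it are therefore uniform in such $X$.

\begin{prop}\label{energy}
Assume (H). For every cutoff $\theta$,
\[
\sup_{0\le t\le T}\Big(\|\langle x\rangle^{3/2}W(t)\|_{L^2(x>0)}+\|\theta W(t)\|_\E\Big)\le C.
\]
\end{prop}

\begin{proof}
The difference solves $W_t=\A W-\partial_xg$, where $g=(U+\frac12W)W$. By \eqref{mass} and Proposition \ref{kato}, applied to $u$ and to $U$, we have $\|W\|_{L^\infty_TL^2}+\|wW\|_{L^2_T\E}\le C$.

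\smallskip
{\sc Step 1. Decay to the right.} Let $\chi$ be the step on $(0,1)$. By \eqref{emb},
\[
\begin{aligned}
2\langle\chi_hW,-\partial_xg\rangle&=\int\chi_h'(U+\tfrac23W)W^2-\int\chi_hU_xW^2\\
&\le\tfrac12\|\rho_hW\|_\E^2+C\|\rho_hW\|^2+\|U_x\|_{L^\infty}\|\phi_hW\|^2.
\end{aligned}
\]
Insert this in \eqref{basic}, multiply by $\langle h\rangle^2$, and integrate over $-1\le h\le H$, where $H\ge1$. The resulting weight $\Theta=\int_{-1}^H\langle h\rangle^2\chi_h\,dh$ satisfies $1+\Theta\sim\langle\min(x_+,H)\rangle^3$. Uniformly in $H$,
\[
\int_{-1}^H\langle h\rangle^2\langle x-h\rangle^{-6}dh\lesssim1+\Theta(x),
\]
and, since $\chi$ is monotone,
\[
\begin{aligned}
\int_{-1}^H\langle h\rangle^2|\chi_h(x)-\chi_h(x')|\,dh&=|\Theta(x)-\Theta(x')|\\
&\lesssim\langle x-x'\rangle^{3/2}(1+\Theta(x))^{1/2}(1+\Theta(x'))^{1/2}.
\end{aligned}
\]
Schur's test then gives
\[
\frac d{dt}\int\Theta W^2+\frac12\int_{-1}^H\langle h\rangle^2\|\rho_hW\|_\E^2\,dh\lesssim(1+\|U_x\|_{L^\infty})\int(1+\Theta)W^2.
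\]
Apply Gronwall's lemma and let $H\to\infty$. This bounds $\|\langle x\rangle^{3/2}W\|_{L^2(x>0)}$. By \eqref{patch} it also gives
\begin{equation}\label{decay}
\|w^{-1}\theta W\|_{L^2_T\E}\le C\quad\text{for every cutoff }\theta.
\end{equation}

{\sc Step 2. The localized energy.} Now let $\chi$ be a step supported in $(0,\infty)$ with $\chi=1$ on $\supp\theta$. For a weight $\psi(x)$ put
\[
E_\psi=\frac12\langle LW,\psi W\rangle-\int\psi\Big(\frac12UW^2+\frac16W^3\Big).
\]
The term $UW^2$ is included so that the interaction with $U$ enters only through $U_t$. By Lemma \ref{comm},
\begin{equation}\label{coer}
\langle Lf,\chi f\rangle=\langle L(\phi f),\phi f\rangle+\tfrac12\langle[[D^a,\phi],\phi]f,f\rangle=\|\phi f\|_\E^2+O(\|f\|^2).
\end{equation}
The cubic part of $E_\chi$ is $O(\|\phi W\|_{L^4}^2)$. So by \eqref{emb} there is a constant $C_1$ with
\[
E_\chi+C_1\sim Y:=1+\|\phi W\|_\E^2.
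\]
Let $V=LW-g$, so that $W_t=V_x-vW_x+\nu\Delta W$. Then
\[
\frac d{dt}E_\chi=\langle\chi V+\tfrac12[D^a,\chi]W,W_t\rangle-\tfrac12\langle\chi W^2,U_t\rangle=A_1+A_2+A_3+A_4,
\]
where, after integration by parts,
\[
\begin{aligned}
A_1&=-\tfrac12\|\rho V\|^2-\tfrac12\langle\partial_x[D^a,\chi]W,V\rangle,\\
A_2&=-\tfrac12\langle\chi W^2,LU_x-UU_x\rangle,\\
A_3&=vE_{\chi'}+\nu E_{\chi''},\\
A_4&=-\nu\sum_{\partial\in\{\partial_x,\partial_y\}}\Big(\langle L\partial W,\chi\partial W\rangle-\int\chi\big(u(\partial W)^2+2W\,\partial U\,\partial W\big)\Big).
\end{aligned}
\]

\emph{Estimate for $A_1$.} By Lemma \ref{comm},
\[
\partial_x[D^a,\chi]=[\partial_xD^a,\chi]-\chi'D^a=a\rho D^a\rho+\rho[D^a,\rho]+\Rem.
\]
Put $f=\rho W$ and $e=[D^a,\rho]W+\rho g$. Then $\rho V=Lf-e$, and
\[
2A_1=-\|Lf-e\|^2-\langle aD^af+[D^a,\rho]W,Lf-e\rangle-\langle\Rem W,V\rangle.
\]
We have $\langle D^af,Lf\rangle\ge0$ and $\|D^af\|\le\|Lf\|$. Hence
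\[
2A_1\le-\tfrac12\|Lf\|^2+C\|[D^a,\rho]W\|^2+C\|\rho g\|^2+|\langle\Rem W,V\rangle|.
\]
Since $a-1\le a/2$, we have $\|[D^a,\rho]W\|\lesssim\|wW\|_\E$. By \eqref{emb},
\[
\|\rho g\|^2\lesssim\|f\|_{L^\infty}^2\le\delta\|Lf\|^2+C_\delta.
\]
Finally, with $\E'$ the dual of $\E$,
\[
|\langle\Rem W,V\rangle|\lesssim\|w^{-1}\Rem W\|_\E\|wLW\|_{\E'}+\|w^{-1}\Rem W\|_{L^4}\|wW\|_{L^4}\lesssim\|wW\|_\E^2.
\]
Taking $\delta$ small, we obtain $A_1\le C(1+\|wW\|_\E^2)$.

\emph{Estimate for $A_2$.} First, $|\langle\chi W^2,UU_x\rangle|\le\|U_x\|_{L^\infty}\|U\|\|\phi W\|_{L^4}^2\lesssim\|U_x\|_{L^\infty}Y$. Next write
\[
\langle\chi W^2,LU_x\rangle=\big\langle J_x^{1-s}(\phi W\cdot w^{-1}\phi W),\,J_x^{s-1}(wLU_x)\big\rangle.
\]
We have $s-1>\frac{2-\alpha}6>\frac12-\frac a4$. So Lemma \ref{prod} bounds the first factor in $\E$ by $C\|\phi W\|_\E\|w^{-1}\phi W\|_\E$. The operators $wD^aw^{-1}$ and $w\partial_xJ_x^{-s}w^{-1}$ have orders $a$ and $1-s$. So the second factor is bounded in $\E'$ by $C\|wJ_x^sU\|_\E$. Thus
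\[
|A_2|\lesssim\big(\|U_x\|_{L^\infty}+\|wJ_x^sU\|_\E\|w^{-1}\phi W\|_\E\big)Y.
\]

\emph{Estimate for $A_3$ and $A_4$.} Since $\chi'$ has compact support, $|A_3|\lesssim\|wW\|_\E^2$. By \eqref{emb}, the integral in $A_4$ is at most
\[
\|u\|\|\phi\partial W\|_{L^4}^2+2\|\partial U\|\|\phi W\|_{L^4}\|\phi\partial W\|_{L^4}\le\|\phi\partial W\|_\E^2+C\|\partial W\|^2+C\|\partial U\|^2Y.
\]
With \eqref{coer}, this gives $A_4\le C\nu(\|\nabla W\|^2+\|\nabla U\|^2)Y$.

Altogether $\frac d{dt}E_\chi\le p(t)(E_\chi+C_1)$ for a function $p\ge0$. By \eqref{mass}, \eqref{decay} and Lemma \ref{small}, $\int_0^Tp\,dt\le C$. Gronwall's lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We assume (H) until Subsection \ref{secend}.

\subsection{Estimates on short time intervals}

\begin{lemma}\label{refined}
Let $\theta$ be the step on $(c,d)$, let $z=\theta u$, and let $d'>d$. For every $M\ge M_0$, every interval $I\subset[0,T]$ and every $\ell\in(0,1]$,
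\[
\begin{aligned}
\|u_M\|_{L^1_IL^\infty(x>d')}\lesssim{}&\ell^{\frac7{12}}M^{-\gamma}\Big(\big(1+\tfrac{|I|}\ell\big)\|z_M\|_{L^\infty_IL^2}+M\|P_M(z^2)\|_{L^1_IL^2}\Big)\\
&+\ell^{\frac12}\big(1+\tfrac{|I|}\ell\big)M^{-\infty}.
\end{aligned}
\]
\end{lemma}

\begin{proof}
Divide $I$ into at most $1+|I|/\ell$ intervals of length at most $\ell$. On such an interval, with left endpoint $t_0$,
\[
u_M(t)=S(t-t_0)P_Mu(t_0)-\frac12\int_{t_0}^tS(t-t')\partial_xP_M(u^2)\,dt'.
\]
Write $u=z+(1-\theta)u$ and $u^2=z^2+(1-\theta^2)u^2$. The terms containing $z$ are estimated by H\"older's inequality in time and the $L^{12/5}_tL^\infty$ bound of Lemma \ref{stri}(i). The other two functions are supported in $\{x\le d\}$, and are bounded in $L^2$ and $L^1$ respectively. By Lemma \ref{stri}(ii), they contribute $O(M^{-\infty}(t-t_0)^{-1/2})$ on $\{x>d'\}$. Integrate in $t$ and sum over the intervals.
\end{proof}

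\begin{prop}\label{short}
Let $\epsilon>0$. For every $N$ and every interval $I\subset[0,T]$ with $|I|\le1/N$,
\[
\sum_{M_0\le M\le4N}M\|u_M\|_{L^1_IL^\infty(x>\epsilon)}\lesssim N^{-1/16}.
\]
\end{prop}

\begin{proof}
Let $\theta$ be the step on $(\epsilon/4,\epsilon/2)$, and let $z=\theta u=\theta U+\theta W$. By Lemma \ref{small} and Proposition \ref{energy},
\begin{equation}\label{half}
\sup_{0\le t\le T}\|J_x^{1/2}z\|\le C.
\end{equation}
Use the identity in \eqref{square} at frequency $M$, with $\|z^\sharp\|\lesssim M^{-1/2}$. In the factor $z+z^\flat$, treat the part coming from $\theta W$ by Lemma \ref{prod}, and put the part coming from $\theta U$ in $L^\infty$. This gives
\[
\|P_M(z^2)\|\lesssim M^{-1/4}+M^{-1/2}\|U\|_{L^\infty}.
\]
Since $U$ is bounded in $L^4_TL^\infty$ and $M\le4N$,
\[
M\|P_M(z^2)\|_{L^1_IL^2}\lesssim M^{3/4}N^{-1}+M^{1/2}N^{-3/4}\lesssim N^{1/4}M^{-1/2}.
\]
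Apply Lemma \ref{refined} with $\ell=N^{-5/4}$, and recall that $\gamma\ge1/12$. We get
\[
M\|u_M\|_{L^1_IL^\infty(x>\epsilon)}\lesssim M^{5/12}N^{-23/48}+M^{-\infty}N^{-3/8}.
\]
The sum over $M\le4N$ is $O(N^{-1/16})$.
\end{proof}

\subsection{Propagation from a Lipschitz bound near $x=+\infty$}

\begin{prop}\label{key}
Suppose that $\|u_x\|_{L^1_{T'}L^\infty(x>R)}\le K$ for some $R>0$ and $T'\in(0,T]$. Then, for all cutoffs $\theta$ and $\beta$ with $\beta$ compactly supported,
\begin{equation}\label{keyest}
\|J_x^s(\theta u)\|_{L^\infty_{T'}L^2}+\|J_x^s(\beta u)\|_{L^2_{T'}\E}\le C.
\end{equation}
The constant depends on $K$ and $R$, but not on $T'$.
\end{prop}

\begin{proof}
Choose $\epsilon>0$ such that $\theta$ and $\beta$ are supported in $(\epsilon,\infty)$. All steps and compact intervals $\Omega$ below lie in $(\epsilon,\infty)$, and all time integrals are over $[0,T']$ unless otherwise indicated. Set
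\[
k=1+\|wu\|_\E^{1/2},\qquad\lambda=k+\|u_x\|_{L^\infty(x>R)},\qquad b_N=k+\sum_{M_0\le M\le4N}M\|u_M\|_{L^\infty(x>\epsilon)}.
\]
By Proposition \ref{kato}, $k$ is bounded in $L^4(0,T)$. Hence $\int\lambda\,dt\le C$, and by Proposition \ref{short},
\begin{equation}\label{bN}
\int_Ib_N\,dt\lesssim N^{-1/16}\quad\text{if }|I|\le1/N.
\end{equation}

The kernels of $P_N$ and $P_{\le N}$, and their derivatives, are $O(N^{-\infty}\langle x\rangle^{-p})$ for every $p$ outside any fixed neighborhood of the origin. So when one of these operators is evaluated on a fixed interval or half-line, we may discard the part of its argument that lies at a fixed positive distance from that set. By \eqref{sob}, $\|wu\|_{L^2_xL^\infty_y}\lesssim k$. The resulting errors are therefore $O(N^{-\infty})$ in $L^2$ and $O(N^{-\infty}k)$ in $L^\infty$. We call them \emph{tails}.

\smallskip
{\sc Step 1. A differential inequality.} Let $\chi$ be the step on $(c,d)$. Put $R_1=\max(d,R)+2$ and $\Omega=[c',R_1+1]$, where $\epsilon<c'<c$. Define
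\[
e_N=\|\phi u_N\|^2,\qquad d_N=b_N\|u_N\|_{L^2(\Omega)}^2+\lambda e_N.
\]
We claim that for $N\ge M_0$,
\begin{equation}\label{diff}
e_N'+c_0\int\chi'\big(N^au_N^2+(\partial_yu_N)^2\big)\le F_N:=C\sum_{M\ge N/4}\Big(\frac MN\Big)^{\frac1{64}}d_M+N^{-\infty}k,
\end{equation}
where $c_0>0$.

Apply \eqref{basic} to $f=u_N$. By \eqref{commN}, the linear remainder is $O(d_N+N^{-\infty})$. Up to an error $N^{-\infty}$, the function $\rho u_N$ has $x$-frequencies $|\xi|\ge N/4$. So $\|\rho u_N\|_\E^2$ controls the integral on the left of \eqref{diff}.

It remains to bound the nonlinear term. Let $\tilde u=\sum_{N/4\le M\le4N}u_M$ and $q_N=\partial_xP_N(\chi u_N)$. We have $P_N(u^2)=P_N(2u^\flat\tilde u+(u^\sharp)^2)$ and $P_N\tilde u=u_N$. Therefore
\begin{equation}\label{nonl}
-2\langle\chi u_N,P_N(uu_x)\rangle=\int(\chi u^\flat)_xu_N^2-2\langle\chi u_N,[\partial_xP_N,u^\flat]\tilde u\rangle+\int q_N(u^\sharp)^2.
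\end{equation}
Bernstein's inequality and the estimate of the tails give
\[
\begin{aligned}
\|u^\flat\|_{L^\infty(\Omega)}+\|u_x^\flat\|_{L^\infty(\Omega)}+\|q_N\|_{L^\infty(\Omega)}&\lesssim b_{N/4},\\
\|u_x^\flat\|_{L^\infty(x>R_1-1)}+\|q_N\|_{L^\infty(x>R_1)}&\lesssim\lambda,\\
\|q_N\|_{L^\infty(x<c')}&\lesssim N^{-\infty}k.
\end{aligned}
\]
If $\kappa_N$ is the kernel of $P_N$, the commutator in \eqref{nonl} has kernel $\kappa_N'(x-x')(u^\flat(x',y)-u^\flat(x,y))$. Since $\|x\kappa_N'\|_{L^1}\lesssim1$, the mean value theorem gives
\[
\begin{aligned}
\|[\partial_xP_N,u^\flat]\tilde u\|_{L^2(c<x<R_1)}&\lesssim b_{N/4}\|\tilde u\|_{L^2(\Omega)}+N^{-\infty}k,\\
\|[\partial_xP_N,u^\flat]\tilde u\|_{L^2(x>R_1)}&\lesssim\lambda\|\phi\tilde u\|+N^{-\infty}k.
\end{aligned}
\]
Split each integral in \eqref{nonl} at $x=R_1$. We find that \eqref{nonl} is bounded by a constant times
\[
b_{N/4}\Big(\sum_{M\ge N/4}\|u_M\|_{L^2(\Omega)}\Big)^2+\lambda\Big(\sum_{M\ge N/4}\|\phi u_M\|\Big)^2+N^{-\infty}k.
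\]
Since $b_M$ is nondecreasing in $M$, the Cauchy-Schwarz inequality proves \eqref{diff}.

\smallskip
{\sc Step 2. The weighted estimate.} Consider the statement
\[
\mathcal P(\sigma):\qquad\sum_NN^{2\sigma}\int b_N\|u_N\|_{L^2(\Omega)}^2\,dt\le C_\Omega\quad\text{for every compact }\Omega\subset(\epsilon,\infty).
\]
By \eqref{half} and \eqref{bN}, $\|u_N\|_{L^2(\Omega)}^2\lesssim N^{-1}$ and $\int b_N\,dt\lesssim N^{15/16}$. So $\mathcal P(1/64)$ holds.

Assume $\mathcal P(\sigma)$ for some $\sigma\in[1/64,s]$. Since $2\sigma>1/64$,
\[
\sum_{N\ge M_0}N^{2\sigma}F_N\lesssim\lambda\Big(1+\sum_{N\ge M_0}N^{2\sigma}e_N\Big)+\sum_MM^{2\sigma}b_M\|u_M\|_{L^2(\Omega)}^2.
\]
By (H), $\sum N^{2\sigma}e_N(0)\le C$. Gronwall's lemma in \eqref{diff} now gives, for every step $\chi$,
\begin{equation}\label{level}
\begin{split}
&\sup_{t\le T'}\sum_{N\ge M_0}N^{2\sigma}e_N(t)+\sum_{N\ge M_0}N^{2\sigma}\int F_N\,dt\\
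&\qquad+\sum_{N\ge M_0}N^{2\sigma}\iint\chi'\big(N^au_N^2+(\partial_yu_N)^2\big)\,dxdy\,dt\le C.
\end{split}
\end{equation}

{\sc Step 3. From $\mathcal P(\sigma)$ to $\mathcal P(\sigma+1/32)$.} Since $e_N\ge0$ and $e_N'\le F_N$,
\begin{equation}\label{var}
\int|e_N'|\,dt\le e_N(0)+2\int F_N\,dt.
\end{equation}
Given $\Omega$, choose steps $\chi_1$ and $\chi_2$ whose transition intervals lie to the left and to the right of $\Omega$ respectively. Let $g_N=\int(\chi_1-\chi_2)u_N^2$, so that $g_N\ge\|u_N\|_{L^2(\Omega)}^2$.

If $T'\ge1/N$, divide $[0,T']$ into intervals $I$ of length between $1/(2N)$ and $1/N$. On each of them,
\[
\sup_Ig_N\le2N\int_Ig_N\,dt+\int_I|g_N'|\,dt.
\]
If $T'<1/N$, use $\sup g_N\le g_N(0)+\int|g_N'|\,dt$ instead. In both cases \eqref{bN} gives
\[
\int b_Ng_N\,dt\lesssim N^{-1/16}\Big(g_N(0)+N\int g_N\,dt+\int|g_N'|\,dt\Big).
\]
Multiply by $N^{2\sigma+1/16}$ and sum over $N\ge M_0$. The first and third terms are controlled by \eqref{level} and \eqref{var} for $\chi_1$ and $\chi_2$. For the second term, use $a\ge1$ and \eqref{level} for a step whose derivative is positive on $\supp(\chi_1-\chi_2)$. The frequencies $N<M_0$ are covered by \eqref{bN}. This proves $\mathcal P(\sigma+1/32)$.

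After finitely many iterations we obtain $\mathcal P(s)$, and hence \eqref{level} with $\sigma=s$. Multiplication by a cutoff changes the size of the $x$-frequency by at most a fixed factor, up to rapidly decreasing errors. So \eqref{level} implies \eqref{keyest}. The errors and the low frequencies are bounded by $\|u\|$ and by $\|wu_y\|$, which Proposition \ref{kato} controls.
\end{proof}

\subsection{The Lipschitz bound near $x=+\infty$}

\begin{prop}\label{lip}
There are $R$ and $K$, depending only on $\alpha,s,v,T,C_0$, such that $\|u_x\|_{L^1_TL^\infty(x>R)}\le K$.
\end{prop}

\begin{proof}
For $X\ge1$, let $\theta$ be the step on $(X+1,X+2)$, and put
\[
z=\theta u,\qquad\Lambda(t)=\int_0^t\|u_x\|_{L^\infty(x>X+4)}\,dt'.
\]
By Lemma \ref{small}, there is $K_0$ such that $\|\partial_xP_{\le M}(\theta U)\|_{L^1_TL^\infty}\le K_0$ for all $M$ and $X$. Set $K=K_0+2$, and suppose that $\Lambda(T')\le K$ for some $T'\le T$. The constants below do not depend on $X$ or $T'$.

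Proposition \ref{key}, applied to $u(x+X,y,t)$ with $R=4$, bounds $z$ in $L^\infty_{T'}H^{s,0}$. Then $\theta W=z-\theta U$ is bounded in $H^{s,0}\cap\E\subset L^\infty$. Hence $\|z\|_{L^1_{T'}L^\infty}\le C$, and \eqref{square} gives $\|P_M(z^2)\|_{L^1_{T'}L^2}\lesssim M^{-s}$. Lemma \ref{refined} with $\ell=1/M$ yields
\[
M\|u_M\|_{L^1_{T'}L^\infty(x>X+3)}\lesssim M^{\frac{17}{12}-\gamma-s}=M^{\sigma_\alpha-s},\qquad M\ge M_0.
\]
Up to tails, this also bounds $\|\partial_xz_M\|_{L^1_{T'}L^\infty(x>X+4)}$. For the low frequencies, \eqref{sob} and Proposition \ref{energy} give
\[
\|\partial_xP_{\le M_1}(\theta W)\|_{L^\infty}\lesssim M_1^{3/2}\|\theta W\|^{1/2}\|\theta W\|_\E^{1/2}\lesssim M_1^{3/2}X^{-3/4}.
\]
Since $u=z$ for $x>X+4$, we conclude that for every $M_1\ge M_0$,
\[
\Lambda(T')\le K_0+CM_1^{\sigma_\alpha-s}+CM_1^{3/2}X^{-3/4}.
\]
Choose first $M_1$ and then $X$ so that the right side is at most $K-1$. The function $\Lambda$ is continuous and $\Lambda(0)=0$. Hence $\Lambda(T)\le K$, and we take $R=X+4$.
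\end{proof}

\subsection{End of the proof}\label{secend}
Translate so that $x_0=-\epsilon/2$, and pass to the moving frame. For large $n$ the approximations $u^n$ satisfy (H) with a fixed $C_0$. By Propositions \ref{lip} and \ref{key}, they satisfy \eqref{keyest} on $[0,T]$ uniformly in $n$. This bound and Proposition \ref{kato} pass to the weak limit $u$.

Take $\theta=1$ on $\{x\ge\epsilon/4\}$ and $\beta=1$ near $[\epsilon/2,\tau]$. It remains to estimate the contributions of $(1-\theta)u$ and $(1-\beta)u$ to \eqref{concl}. Away from the origin, the kernels of $J_x^r$ and $J_x^s$ decay exponentially, and the kernel of $D^{a/2}J_x^s$ is integrable. So these contributions are controlled by $\|u\|_{L^\infty_TL^2}$ and $\|wu_y\|_{L^2_TL^2}$. This proves Theorem \ref{main}. \qed

\begin{remark}\label{lower}
Suppose that $\partial_yu_0\in L^2(x>x_0)$ and that \eqref{hyp} holds for some $s\ge(\alpha+1)/2$. Then we may take $U=0$ and allow $\nu=0$. The term $A_2$ vanishes, so Step 1 of Proposition \ref{energy} is not needed. Propositions \ref{short} and \ref{key} hold with the same proofs. Thus \eqref{concl} holds for such $s$ for any weak limit of smooth solutions $u^n$ with data $u_{0,n}$, provided $\partial_xu^n$ is bounded in $L^1_TL^\infty$. This covers the range $s>5/4$, $\alpha=0$, pointed out in \cite[Remark 1.4]{FMR}.
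\end{remark}

\section{Regularity in both variables}\label{secboth}

\subsection{Proof of Theorem \ref{both}}
Translate so that $x_0=-\epsilon/2$, and pass to the moving frame. It suffices to prove uniform bounds for the smooth solution $u$ of \eqref{eq} with $\nu=0$ and datum $u_{0,n}$. We know that $u$ is bounded in $L^\infty_TH^r\cap L^1_TW^{1,\infty}$, and hence also in $L^\infty_{txy}$. For each cutoff $\theta$, the datum $\theta u(0)$ is bounded in $H^s$.

Estimate \eqref{keyest} holds on $[0,T]$ for the viscous solutions with the same datum, uniformly in $n$ and $\nu$. Letting $\nu\to0$ by \eqref{stab} below, we see that it holds for $u$. It remains to treat the $y$-derivatives.

Let $z$ be a smooth solution of $z_t=\A z-zz_x+G$, let $q>1$, and put $Z=J_y^qz$. By \eqref{basic} and by \eqref{KP} in the variable $y$,
\begin{equation}\label{yineq}
\begin{split}
\frac d{dt}\|\phi_hZ\|^2+\|\rho_hJ_yZ\|^2\le{}&2\langle\chi_hZ,J_y^qG\rangle+C(1+\|z\|_{L^\infty})\|w_hZ\|^2\\
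&+C\|\nabla z\|_{L^\infty}\big(\|\phi_hZ\|^2+\|\phi_hJ_y^{q-1}z_x\|^2\big).
\end{split}
\end{equation}
Taking $z=u$, $G=0$ and $q=r$, and summing in $h$ as in Proposition \ref{kato}, we get
\begin{equation}\label{glob}
\|wJ_y^{r+1}u\|_{L^2_TL^2}\le C.
\end{equation}
We claim that for all $q\le s$ and all steps $\theta$ supported in $(0,\infty)$,
\begin{equation}\label{claim}
\|J_y^q(\theta u)\|_{L^\infty_TL^2}+\|wJ_y^{q+1}(\theta u)\|_{L^2_TL^2}\le C.
\end{equation}
This is known for $q\le r$. So let $r<q\le s$, and assume \eqref{claim} for $q-1$.

Let $\theta$ be the step on $(c,d)$, let $z=\theta u$, and let $\chi$ be a step on $(c_1,d_1)$ with $c_1>d$. On $\{x>d\}$ the forcing is $G=\partial_xD^a((1-\theta)u)$. For $x'\le d<c_1\le x$, the kernel of $\partial_xD^a$ is $O((\langle x\rangle+\langle x'\rangle)^{-3})$. Hence
\begin{equation}\label{force}
\|w^{-1}J_y^{q-1}G\|_{L^2(x>c_1)}\lesssim\|wJ_y^{q-1}u\|.
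\end{equation}
The right side is bounded in $L^2(0,T)$ by \eqref{glob}, because $q-1\le r+1$. This is the only place where the condition $s\le r+2$ is essential.

By the inductive hypothesis, $\|wZ\|_{L^2_TL^2}\le C$. By the inductive hypothesis and \eqref{keyest}, uniformly in $h\ge0$,
\[
\|\phi_hJ_y^{q-1}z_x\|\lesssim\|\phi_hZ\|+\|J_x^q(\phi_hz)\|+\|J_y^{q-1}z\|\lesssim\|\phi_hZ\|+1.
\]
Integrate \eqref{yineq} against $w(h)^2dh$ over $h\ge0$, and let $\Theta=\int_0^\infty\chi_hw(h)^2dh$. We have $\Theta\lesssim\chi$, $\Theta'\ge w^2\chi$ and $w^2*w^2\lesssim w^2$. By \eqref{force},
\[
2\langle\Theta Z,J_y^qG\rangle=2\langle\Theta J_yZ,J_y^{q-1}G\rangle\le\frac12\int\Theta'(J_yZ)^2+C\|wJ_y^{q-1}u\|^2.
\]
Consequently,
\[
\frac d{dt}\int\Theta Z^2+\frac12\int\Theta'(J_yZ)^2\lesssim\|wJ_y^{q-1}u\|^2+\|wZ\|^2+\|\nabla z\|_{L^\infty}\Big(1+\int\Theta Z^2\Big).
\]
For $x\ge d_1$ we have $\Theta\gtrsim1$ and $\Theta'\ge w^2$, and $d_1>0$ can be taken arbitrarily small. So Gronwall's lemma proves \eqref{claim}.

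Combine \eqref{claim} for $q=s$ with \eqref{keyest}. We find that $\theta u$ is bounded in $L^\infty_TH^s$, that $\beta u$ is bounded in $L^2_TH^{s+a/2}$, and that $\partial_y(\beta u)$ is bounded in $L^2_TH^s$. The theorem follows as in Subsection \ref{secend}. \qed

\subsection{Proof of Theorem \ref{sharp}}
Here $u$ solves \eqref{BOZK} and $v=\nu=0$. Since $r>1$, both $u$ and $u^2$ are bounded in $H^r$.

\smallskip
(i) Take $u_0=f(x)g(y)$. Here $f\in C_c^\infty(-2,-1)$ is nonnegative and nonzero, and $g\in H^r(\R)$ belongs to no $H^{r'}(\R)$ with $r'>r$. Suppose that the supremum in (i) is finite.

For $\varphi\in H^\infty(\R)$ let $u_\varphi(y,t)=\int u(x,y,t)\varphi(x)\,dx$. The equation gives
\begin{equation}\label{test}
\partial_tu_\varphi=-u_{D^a\varphi'}+\partial_y^2u_{\varphi'}+\frac12\int u^2\varphi'\,dx.
\end{equation}
Fix a nonnegative, nonzero $\varphi\in C_c^\infty(c,d)$, and let $\Psi=D^a\varphi'$. Let $P^y_\mu$ be the dyadic projections in $y$. Equation \eqref{test} with $\Psi$ in place of $\varphi$ gives
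\[
\|P^y_\mu\partial_tu_\Psi\|_{L^2_y}\lesssim\mu^{2-r}.
\]
By assumption $J_y^su$ is bounded in $L^2((c,d)\times\R)$. So is $J_y^s(u^2)$, since $u$ is bounded. Integrating \eqref{test} in time, we get for $0<t\le\min(T',\mu^{-2})$
\[
\Big\|\int_0^tP^y_\mu u_\Psi\,dt'\Big\|_{L^2_y}\lesssim\mu^{-s}.
\]
These two bounds imply $\|P^y_\mu u_\Psi(0)\|_{L^2_y}\lesssim t^{-1}\mu^{-s}+t\mu^{2-r}$. Put $\delta=(s-r-2)/2$ and $t=\mu^{-2-\delta}$. For large $\mu$ the right side is then $2\mu^{-r-\delta}$. So $u_\Psi(0)=(\int f\Psi)\,g$ belongs to $H^{r+\delta/2}(\R)$.

For $x<0$ we have $\Psi(x)=c_a\int\varphi(x')|x-x'|^{-a-2}dx'$, and $c_a\ne0$ because $1\le a<2$. Hence $\int f\Psi\ne0$. This contradicts the choice of $g$.

\smallskip
(ii) Write $\mathbf x=(x,y)$. The inward unit normal $\mathbf n$ of $\Pi$ is not $(1,0)$. So there is $p=(p_1,p_2)$ with $p_1<0$, $p_2\ne0$ and $p\cdot\mathbf n>0$. Choose a real, nonzero $\varphi\in C_c^\infty(\R^2\setminus\overline\Pi)$ such that $\varphi(\cdot-p)$ is supported in $\Pi$. Choose $\beta\in C_c^\infty(\Pi)$ equal to $1$ on the support of $\varphi(\cdot-p)$. Finally, choose $\zeta\in\R^2$ with $p=-(\zeta_2^2,2\zeta_1\zeta_2)$, and note that $\zeta_1\ne0$. Define
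\[
u_0=\varphi\sum_{j\ge1}j^{-1}2^{-jr}\cos(2^j\zeta\cdot\mathbf x)\in H^r,\qquad\psi_N=\varphi e^{iN\zeta\cdot\mathbf x},\qquad t_N=N^{-2}.
\]
For $N=2^j$,
\begin{equation}\label{lac}
\langle u_0,\psi_N\rangle=\tfrac12j^{-1}N^{-r}\|\varphi\|^2+O(N^{-\infty}).
\end{equation}
The symbol of $S(t)$ is $e^{it\omega}$, where $\omega=\xi|\xi|^a+\xi\eta^2$. For $\mathbf k\in\R^2$,
\[
t_N\big(\omega(N\zeta+\mathbf k)-\omega(N\zeta)\big)=-p\cdot\mathbf k+O(N^{a-2}\langle\mathbf k\rangle^3).
\]
Hence, for some $c_N$ with $|c_N|=1$,
\[
\big\|S(t_N)\psi_N-c_N\varphi(\cdot-p)e^{iN\zeta\cdot\mathbf x}\big\|_{H^{-r}}\lesssim N^{a-2-r}.
\]
By Duhamel's formula,
\[
|\langle u(t_N),S(t_N)\psi_N\rangle-\langle u_0,\psi_N\rangle|\lesssim t_N\|u^2\|_{L^\infty_TH^r}\|\partial_x\psi_N\|_{H^{-r}}\lesssim N^{-1-r}.
\]
Suppose that the supremum in (ii) is finite. Then $\langle u(t_N),\varphi(\cdot-p)e^{iN\zeta\cdot\mathbf x}\rangle=O(N^{-s})$ for large $N$, because $\zeta_1\ne0$. It follows that $\langle u_0,\psi_N\rangle=O(N^{-r-\delta})$ with $\delta=\min(2-a,s-r)>0$. This contradicts \eqref{lac}. \qed

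\section{Appendix: Proofs of Theorem \ref{exist} and Lemma \ref{small}}

\subsection{Proof of Theorem \ref{exist}}
For $\nu>0$, the local theory for \eqref{visc} with $H^\infty$ data is the standard parabolic one, since $\partial_xL$ is a skew-adjoint Fourier multiplier. Moreover,
\[
\frac d{dt}\|\nabla u\|^2+2\nu\|\Delta u\|^2\lesssim\|\nabla u\|_{L^3}^3\lesssim\|\nabla u\|^2\|\Delta u\|,
\]
and $\|\nabla u\|^2$ is integrable in time by \eqref{mass}. So the $H^1$ norm stays bounded. As for the two-dimensional Navier-Stokes equations, the solution is then global and smooth.

Let $\nu_n\to0$. The solutions $u^n$ are bounded in $L^\infty_tL^2$, and $\partial_tu^n$ is bounded in $L^\infty_tH^{-3}$. So a subsequence converges weakly in $L^2$ for every $t\ge0$. By Proposition \ref{kato}, any such sequence is bounded in $L^2_TH^{1/2}_{\rm loc}$. By the Aubin-Lions lemma it converges strongly in $L^2_TL^2_{\rm loc}$. Hence its limit solves \eqref{BOZK}.

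Finally, let $\tilde u$ be a smooth solution of \eqref{BOZK}, and let $u^\nu$ solve \eqref{visc} with the same datum. Then
\begin{equation}\label{stab}
\frac d{dt}\|u^\nu-\tilde u\|^2\le\|\tilde u_x\|_{L^\infty}\|u^\nu-\tilde u\|^2+\nu\|\nabla\tilde u\|^2.
\end{equation}
So $u^\nu\to\tilde u$ in $C([0,T];L^2)$ as $\nu\to0$. The last assertion of the theorem follows by taking each $\nu_n$ small enough. \qed

\subsection{Proof of Lemma \ref{small}}
For $T'\le T$ put
\[
B=\|J_x^sU\|_{L^\infty_{T'}L^2},\qquad Y=\|U\|_{L^4_{T'}L^\infty}+\|U_x\|_{L^1_{T'}L^\infty}.
\]
The energy estimate with \eqref{KP} in the variable $x$ gives $B\le\delta_0e^{CY}$. Let $M\ge2$, and let $I\subset[0,T']$ be an interval with $|I|\le1/M$. Duhamel's formula, Lemma \ref{stri}(i) and \eqref{square} give
\[
M^{-1/4}\|U_M\|_{L^4_IL^\infty}+M^\gamma\|U_M\|_{L^{12/5}_IL^\infty}\lesssim M^{-s}B\big(1+M\|U\|_{L^1_IL^\infty}\big).
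\]
Apply H\"older's inequality in time, and sum over $O(M)$ such intervals, in $\ell^4$ and in $\ell^1$ respectively. We obtain
\[
\|U_M\|_{L^4_{T'}L^\infty}\lesssim M^{\frac12-s}B(1+Y),\qquad M\|U_M\|_{L^1_{T'}L^\infty}\lesssim M^{\sigma_\alpha-s}B(1+Y).
\]
For $M=1$ the $L^4_tL^\infty$ estimate alone gives both bounds. Summing in $M$, we find $Y\le CB(1+Y)$. If $\delta_0$ is small, a continuity argument in $T'$ yields $B+Y\le1$ on $[0,T]$.

Finally, apply \eqref{basic} to $f=J_x^sU$, with $F=-Uf_x-[J_x^s,U]U_x$. By \eqref{KP},
\[
|\langle\chi_hf,F\rangle|\lesssim(\|U\|_{L^\infty}+\|U_x\|_{L^\infty})\|f\|^2.
\]
So $\|\rho_hf\|_{L^2_T\E}\le C$ uniformly in $h$, and \eqref{patch} completes the proof. \qed

\end{document}
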